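# Exact phase boundary of infinite-range quantum clock models at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where the fully connected $\mathbb Z_q$ quantum clock model orders. For two-body interactions and every $q\ge4$, we prove that the transition is continuous at all temperatures and chiralities, that it occurs exactly where the single-site susceptibility equals one, and that the order parameter vanishes with exponent $1/2$. The proof rests on a non-perturbative bound for the magnetization of one clock, with a constant independent of all parameters. For $2p$-body interactions we exclude re-entrance in the transverse field, and we find the exact temperature up to which the maximally chiral model is ordered at every field. For $q=3$ we give the zero-temperature first-order line in closed form.

## 1. Introduction

Quantum clock models extend the transverse-field Ising model to a $\mathbb Z_q$ symmetry. In one dimension they describe parafermionic chains [2], and a chiral phase in the couplings produces incommensurate order [3]. With infinite-range interactions they support Floquet time crystals [4], and their thermodynamics reduces to a single-site variational problem [5, 6].

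The infinite-range phase diagram was studied by Offei-Danso, Surace, Iemini, Russomanno and Fazio [1]. They expanded the free energy to fourth order and found first-order transitions for $2p$-body interactions with $p>1$, and for $p=1$, $q=3$. For $p=1$, $q\ge4$ they inferred a continuous transition from the absence of a cubic term, and supported this by zero-temperature numerics at selected parameters.

This last case is not decided by a local expansion. The quartic coefficient could change sign with temperature or chirality. A distant minimum could also pre-empt the instability of the paramagnet. Either effect would move the phase boundary away from the perturbative line.

At zero transverse field the model is classical and the order of the transition is well known (see, e.g., [7]). The closest quantum results concern bosons. Bru and Dorlas [8] assumed a concavity property of the single-site response in their analysis of the infinite-range Bose–Hubbard model. Farhat, Lemm, Périce and Petrat [9] recently proved uniqueness of the minimizer and continuity of the mean-field Bose–Hubbard transition at zero temperature, and announced a sequel on positive temperature. They use a bosonic Griffiths inequality. The clock presents different obstacles. Chirality gives complex path weights in one natural basis, and in the other the potential is not convex and paths can wind.

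In this paper we prove a global inequality that settles the question for all $q\ge4$, all chiralities and all temperatures. We borrow three classical ideas: two-point rearrangement [10], Ginibre's duplicate variables in their spin-$1/2$ form [11, 12], and a Jensen bound on the susceptibility of the type due to Roepstorff [13].

Section 2 defines the model and states the results. Section 3 sets up a path representation of the free energy. Section 4 treats the continuous transition, Section 5 the maximally chiral point, and Section 6 the case $q=3$. Section 7 concludes, and two technical lemmas are proved in the appendices. We set $\hbar=k_B=1$.

## 2. The model

### 2.1 Hamiltonian and order parameter

Let $q\ge3$ and $p\ge1$ be integers, and let $\gamma=2\pi/q$. Each of $N$ sites carries $q\times q$ unitaries with $\sigma^q=\tau^q=1$ and $\sigma\tau=e^{i\gamma}\tau\sigma$. In terms of their site averages $m_\sigma$ and $m_\tau$, the Hamiltonian is

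$$H=-N(m_\sigma m_\sigma^\dagger)^p-gN\,(e^{i\varphi}m_\tau+e^{-i\varphi}m_\tau^\dagger),\qquad g=hq^2\ge0 .$$

By symmetry we may take $0\le\varphi\le\pi/q$ [1].

When $H/N$ is a polynomial in site averages, the limiting free-energy density is the minimum of the free-energy density over homogeneous product states [5, 6]. We linearize the interaction using

$$-|z|^{2p}=\min_m\big[(2p-1)|m|^{2p}-2\,\mathrm{Re}(\lambda^*z)\big],\qquad \lambda=pm|m|^{2p-2},$$

where the minimum is attained only at $m=z$. At temperature $T=1/\beta$ the free-energy density is then $\min_mF(m)$, where

$$F(m)=(2p-1)|m|^{2p}-T\log\mathrm{Tr}\,e^{-\beta H_s},\qquad H_s=-\lambda^*\sigma-\lambda\sigma^\dagger-g(e^{i\varphi}\tau+e^{-i\varphi}\tau^\dagger).$$

At $T=0$ the second term is the ground-state energy of $H_s$. Minimizers satisfy $m=\langle\sigma\rangle$, so $|m|\le1$. We call the model *ordered* if $F(m)<F(0)$ for some $m$.

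For $\lambda\ge0$, let $\mu(\lambda)=\langle\sigma\rangle$ in the Gibbs state of $H_s$. At $\lambda=0$ the levels are $\epsilon_n=-2g\cos(n\gamma-\varphi)$, with normalized Boltzmann weights $\pi_n$. The susceptibility is

$$\chi=\mu'(0)=\sum_{n\in\mathbb Z_q}\frac{\pi_n-\pi_{n+1}}{\epsilon_{n+1}-\epsilon_n},$$

where a term with equal levels is read as $\beta\pi_n$. This is the quantity $-a_2$ of [1]. At $T=0$, for $h>0$ and $\varphi<\pi/q$, it becomes $\chi=h_c/h$ with

$$h_c=\frac1{2q^2}\sum_\pm\frac1{\cos\varphi-\cos(\gamma\pm\varphi)} .\tag{1}$$

### 2.2 Summary of the results

In Theorems 1 and 2, either $T>0$, or $T=0$ with $h>0$ and $\varphi<\pi/q$.

**Theorem 1.** *For every $q\ge4$ and $\lambda\ge0$,*

$$\mu(\lambda)+\tfrac1{324}\,\mu(\lambda)^3\le\chi\lambda .\tag{2}$$

**Theorem 2.** *Let $q\ge4$ and $p=1$.*

1. *If $\chi\le1$, then $m=0$ is the only minimizer of $F$.*
2. *If $\chi>1$, the model is ordered and every minimizer obeys $|m|\le18\sqrt{\chi-1}$.*
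3. *Suppose $\chi=1$ at a field $h_c(T,\varphi)>0$. Just below $h_c$ the minimizer is unique up to $\mathbb Z_q$, and $|m|\sim C\sqrt{h_c-h}$ with $0<C<\infty$.*

In particular, the phase boundary has no tricritical point.

For the next statement, let $I(s)=\frac{1+s}2\log(1+s)+\frac{1-s}2\log(1-s)$ and

$$T_p=\sup_{0<s\le1}\frac{(s/2)^{2p}}{I(s)} .$$

**Theorem 3.** *Let $q\ge3$, $p\ge1$ and $T\ge0$. The fields at which the model is ordered form an interval $[0,h_*)$, possibly empty. Moreover, $h_*=\infty$ if and only if $\varphi=\pi/q$ and $T\le T_p$.*

Since $I(s)\ge s^2/2$, with asymptotic equality at $s=0$, we have $T_1=1/2$ and $4^{-p}/\log2\le T_p\le2\cdot4^{-p}$. The threshold $1/2$ quoted in [1] therefore applies only to $p=1$.

**Theorem 4.** *For $q=3$, $p=1$ and $T=0$, the transition line is parametrized by the magnetization jump $s\in(0,1/2]$ as*

$$E_0=1+\frac{1-2s^3}{3s},\qquad (9h_*)^2=E_0^2-E_0-\frac{s+s^4}3,\qquad\cos\varphi=\frac{E_0}{18h_*}.\tag{3}$$

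When $0<h_*<\infty$, the transition is thus of the following type.

| | $p=1$ | $p>1$ |
|---|---|---|
| $q=3$ | first order [1], given by (3) at $T=0$ | first order [1] |
| $q\ge4$ | continuous, exactly at $\chi=1$ | first order [1], jump at least $(p\chi)^{-1/(2p-2)}$ |

The bound on the jump follows from (2) and the equation $m=\mu(pm^{2p-1})$.

## 3. Free energy

### 3.1 Path representation

We use the eigenbasis of $\tau$ in which $\sigma|n\rangle=|n+1\rangle$. From now on, "site" means a point $n$ of the cycle $\mathbb Z_q$. For $\lambda\ge0$ put

$$a=\beta\lambda,\qquad b=\beta g,\qquad V_n=2b\cos(n\gamma-\varphi),\qquad M=-\beta H_s=a(\sigma+\sigma^\dagger)+V .$$

The kernel $K_t(i,j)=\langle i|e^{tM}|j\rangle$ is symmetric. By the Dyson series it is a sum over nearest-neighbour paths $n(s)$, $0\le s\le t$, integrated over the jump times, with weight

$$a^{\#\text{jumps}}\exp\int_0^tV_{n(s)}\,ds .$$

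For complex $\lambda$, a closed path of winding number $w$ acquires the phase $e^{-iqw\arg\lambda}$. At fixed $|\lambda|>0$ the trace is therefore maximal exactly when $\arg\lambda\in\gamma\mathbb Z$. At $T=0$ the Perron–Frobenius theorem gives the same conclusion. It thus suffices to consider $m\ge0$.

We write $K=K_1$, $Z=\mathrm{Tr}K$ and $Z_0=\sum_ne^{V_n}$. For sites $n$ and edges $e=\{n,n+1\}$ we set

$$P_n=\frac{K(n,n)}Z,\qquad r_e=\frac{K(n,n+1)}Z .$$

With $G(a,b)=\log(Z/Z_0)$ we then have

$$\mu=\tfrac12\partial_aG=\sum_er_e,\qquad \kappa:=\frac\chi\beta=\sum_n\int_0^1\pi_n^{1-t}\pi_{n+1}^t\,dt .\tag{4}$$

Hence $G=\kappa a^2+O(a^3)$. The arithmetic–geometric mean inequality gives $\kappa<1$ for $b>0$.

### 3.2 Monotonicity in the transverse field

The longitudinal field moves weight away from the lowest level, in the following sense.

**Lemma 1.** *For $q\ge3$ and all $n$, $P_n/\pi_n\ge P_0/\pi_0$. The function $G$ is non-increasing in $b$, and $\partial_b\kappa<0$ for $b>0$.*

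*Proof.* Write a closed path based at $n$ as $n+\xi(s)$, and let $d\nu(\xi)$ be its weight at $b=0$. The measure $\nu$ is invariant under $\xi\to-\xi$. Its mass is

$$\Omega=\langle0|e^{a(\sigma+\sigma^\dagger)}|0\rangle=1+a^2+O(a^3).$$

Put $A_\xi=\int_0^1\cos\gamma\xi\,ds\le1$ and $B_\xi=\int_0^1\sin\gamma\xi\,ds$. With $y_n=\cos(n\gamma-\varphi)$, symmetrizing in $\xi$ gives

$$\frac Z{Z_0}\frac{P_n}{\pi_n}=e^{-V_n}K(n,n)=W(y_n),$$

$$W(y)=\int d\nu\;e^{-2b(1-A_\xi)y}\cosh\big(2bB_\xi\sqrt{1-y^2}\big).$$

The function $W$ is non-increasing on $[0,1]$, and $W\ge\Omega$ on $[-1,0]$. The Golden–Thompson inequality [14] gives $Z\le\Omega Z_0$. Hence $P_n/\pi_n\ge1$ when $y_n\le0$.

Among the sites with $y_n>0$, the ratio is smallest at $n=0$, where $y_n$ is largest. Since $P$ and $\pi$ are both normalized, $P_0/\pi_0\le1$. This proves the first claim.

The same facts show that for $b>0$ there is a level $V^*>0$ with $(P_n-\pi_n)(V_n-V^*)\le0$ for all $n$. Choose a site $j$ with $V_j<0$ and keep only its term:

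$$b\,\partial_bG=\sum_n(P_n-\pi_n)(V_n-V^*)\le\pi_jV_j\Big(\frac{\Omega Z_0}Z-1\Big)\le0 .$$

At order $a^2$ this gives $b\,\partial_b\kappa\le\pi_jV_j(1-\kappa)<0$. ∎

## 4. Continuous phase transition

Throughout this section $q\ge4$. In proving Theorem 1 we may assume $a,b>0$, by continuity. We bound each $r_e$ linearly in the $P_n$, with equality to first order in $a$. Lemma 1 then lets us replace $P$ by $\pi$.

### 4.1 Edge estimates

Let $k=\lfloor q/2\rfloor$ and $k'=k+1-q$. The potential is non-increasing along the two arms $0,1,\dots,k$ and $0,-1,\dots,k'$. We call the edges of these arms *regular*, and write $n(e)$ for the endpoint of $e$ nearer to $0$. The remaining *closing edge*, labelled $*$, joins $k$ and $k'$. These two sites carry the two lowest values of $V$.

Let $\delta_e\ge0$ be the change of $V$ across $e$. If the midpoint of $e$ is at angle $x$, then

$$\delta_e=B|\sin x|,\qquad B=4b\sin(\gamma/2).$$

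Put $d=2b\sin^2(\gamma/2)$. Reading off the midpoints gives three facts.

- The edges $\{0,\pm1\}$, labelled $\pm$, have $\delta_\pm=B\sin(\gamma/2\mp\varphi)$.
- Every regular edge except $\{0,1\}$ has $\gamma/2\le|x|\le\pi-\gamma/2$, and so $\delta_e\ge2d$.
- The closing edge has $\delta_*=\delta_+$ for even $q$, and $\delta_*=B\sin\varphi$ for odd $q$.

We use two decreasing functions, extended continuously to $\delta=0$:

$$\psi(\delta)=\frac{1-e^{-\delta}}\delta,\qquad\Lambda(\delta)=\frac{\tanh(\delta/2)}\delta\le\frac12 .$$

An edge $\{n,n'\}$ with $V_n\ge V_{n'}$ contributes $\pi_n\psi(\delta_e)=(\pi_n+\pi_{n'})\Lambda(\delta_e)$ to $\kappa$. With $\Lambda_*=\Lambda(\delta_*)$, Eq. (4) becomes

$$\kappa=\sum_{e\ \mathrm{regular}}\pi_{n(e)}\psi(\delta_e)+\Lambda_*(\pi_k+\pi_{k'}).\tag{5}$$

**Lemma 2.** *We have $\kappa\ge\psi(d)$ and $\kappa\ge\Lambda(\delta_+)$.*

*Proof.* Let $C(t)=\frac12\sum_{n,\pm}\pi_n^{1-t}\pi_{n\pm1}^t$. Then $C(t)=C(1-t)$ and $\kappa=2\int_0^{1/2}C(t)\,dt$. Since

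$$\tfrac12(V_{n+1}+V_{n-1})-V_n=-(1-\cos\gamma)V_n\ge-2d,$$

Jensen's inequality gives $C(t)\ge e^{-2dt}$. Integrating yields the first bound.

For the second, the edge $\{0,1\}$ contributes $(\pi_0+\pi_1)\Lambda(\delta_+)$. Each site $n\ne0,1$ is the outer endpoint of one other regular edge, which contributes at least $\pi_n\ge\pi_n\Lambda(\delta_+)$. ∎

For a regular edge define

$$v_e=a\psi(\delta_e),\qquad\eta_e=\tanh v_e,\qquad S_e=v_e-\eta_e\ge\eta_e^3/3 .$$

The next two lemmas are proved in Appendices A and B.

**Lemma 3.** *Every regular edge satisfies $r_e\le\eta_eP_{n(e)}$. Moreover, $r_*\le\mu/3$.*

**Lemma 4.** *With $\kappa'=\min(\kappa,\Lambda_*)$,*

$$r_*\le a\kappa'(P_k+P_{k'})+a(\Lambda_*-\kappa')\frac{\pi_k+\pi_{k'}}{\pi_0}P_0+\frac78(S_++S_-)P_0 .$$

The closing edge needs its own estimate. For odd $q$ it can be flat even when all other edges are steep, and its contribution must then be paid for by the surplus $S_\pm$ of the edges at $0$.

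### 4.2 Proof of Theorem 1

Define coefficients $\ell_n$ by $\ell_k=\ell_{k'}=\kappa'$, by $\ell_{n(e)}=\psi(\delta_e)$ when $n(e)\ne0$, and by

$$\ell_0=\psi(\delta_+)+\psi(\delta_-)+(\Lambda_*-\kappa')\frac{\pi_k+\pi_{k'}}{\pi_0}.$$

Adding the bounds of Lemmas 3 and 4 gives

$$\mu\le a\sum_n\ell_nP_n-\frac18\sum_{e\ \mathrm{regular}}S_eP_{n(e)} .\tag{6}$$

By (5), $\sum_n\ell_n\pi_n=\kappa$. For $n\neq0$ we have $\ell_n\le\kappa$, because $\kappa'\le\kappa$ and $\psi(2d)\le\psi(d)\le\kappa$. Lemma 1 therefore gives

$$\sum_n\ell_nP_n-\kappa=\sum_{n\ne0}(\ell_n-\kappa)\,\pi_n\Big(\frac{P_n}{\pi_n}-\frac{P_0}{\pi_0}\Big)\le0 .$$

Next, summing over regular edges, we have $\sum_eP_{n(e)}\le2$ and $\sum_e\eta_eP_{n(e)}\ge\mu-r_*\ge2\mu/3$. By Hölder's inequality,

$$\sum_eS_eP_{n(e)}\ge\frac13\,\frac{(2\mu/3)^3}{2^2}=\frac{2\mu^3}{81}.$$

Thus (6) yields $\mu\le a\kappa-\mu^3/324$, and $a\kappa=\chi\lambda$. The case $T=0$ follows by letting $\beta\to\infty$. ∎

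### 4.3 Proof of Theorem 2

For $p=1$ we have $F'(m)=2[m-\mu(m)]$, and $\mu(m)>0$ for $m>0$. If $\chi\le1$, Eq. (2) makes $F$ strictly increasing on $m>0$.

If $\chi>1$, then $F''(0)<0$ and the model is ordered. A positive minimizer solves $m=\mu(m)$, so (2) gives $m^2\le324(\chi-1)$.

Near $(\lambda,h)=(0,h_c)$ the function $\mu$ is analytic. At $T=0$ this holds because the ground state is simple. For $q\ge4$ no closed path has one or three jumps, so

$$\mu=\chi\lambda-c_3\lambda^3+O(\lambda^4),$$

and (2) forces $c_3\ge\chi^3/324>0$. All positive minimizers tend to zero as $h\uparrow h_c$, and they solve

$$\chi-1=c_3m^2+O(m^3).$$

The right side is strictly increasing for small $m>0$, uniformly near $h_c$. The solution is therefore unique, and $m^2\sim(\chi-1)/c_3$. Finally, $\partial_h\chi<0$ by Lemma 1, or by $\chi=h_c/h$ at $T=0$. ∎

## 5. Case $\varphi=\pi/q$

We now prove Theorem 3. For $T>0$,

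$$F(m)-F(0)=(2p-1)m^{2p}-T\,G(\beta pm^{2p-1},\beta g).\tag{7}$$

By Lemma 1 this is non-decreasing in $h$, and so is its limit at $T=0$. It is also continuous in $h$. The ordered fields therefore form an interval $[0,h_*)$.

**Order at every field.** Let $\varphi=\pi/q$, so that $V_0=V_1$. Closed paths at $0$ that stay in $\{0,1\}$ have total weight $e^{V_0}\cosh a$. Adding the two-jump paths that visit $-1$, and using $P_0\le\pi_0$, we obtain

$$Z/Z_0\ge e^{-V_0}K(0,0)\ge\cosh a+c\,a^2,\qquad c=c(b)>0 .\tag{8}$$

Recall that $\log\cosh a=\max_{0\le s\le1}[as-I(s)]$.

Suppose $0<T<T_p$, or $T=T_p$ with $p>1$, in which case the supremum defining $T_p$ is attained. Then some $s>0$ satisfies $TI(s)\le(s/2)^{2p}$. At $m=s/2$, Eqs. (7) and (8) give

$$F(m)-F(0)<TI(s)-(s/2)^{2p}\le0 .$$

For $p=1$ and $T=1/2$, they give $F(m)-F(0)\le-2cm^2+O(m^4)$. At $T=0$, the trial state $(|0\rangle+|1\rangle)/\sqrt2$ gives $F(1/2)-F(0)\le-4^{-p}$. In each case the model is ordered for all $h$.

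**Disorder at large field.** Let $T>0$. The coefficient of $a^j$ in $Z/Z_0$ is at most $q2^j/j!$, and it vanishes for $j=1$. As $b\to\infty$, only paths confined to the maxima of $V$ survive. By dominated convergence, $G=G_\infty+o(1)a^2$ uniformly for bounded $a$, where

$$G_\infty=0\quad(\varphi<\pi/q),\qquad G_\infty=\log\cosh a\quad(\varphi=\pi/q).$$

For $m\le1$ we have $a^2\le\beta^2p^2m^{2p}$. It therefore suffices to show that (7), with $G_\infty$ in place of $G$, is at least a positive multiple of $m^{2p}$.

This is immediate for $\varphi<\pi/q$. For $\varphi=\pi/q$ and $\rho=T/T_p>1$, it follows from

$$TG_\infty\le\max_{s\ge0}\big[pm^{2p-1}s-\rho\,(s/2)^{2p}\big]=(2p-1)\,\rho^{-1/(2p-1)}m^{2p}.$$

Finally, let $T=0$ and $\varphi<\pi/q$. The unperturbed gap is proportional to $g$, so the ground-state energy shifts by $O(\lambda^2/g)$, uniformly for $\lambda\le p$. The model is again disordered at large $h$. ∎

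## 6. Case $q=3$

We prove Theorem 4. Let $p=1$, $T=0$ and $E_0=2g\cos\varphi$. The characteristic polynomial of $-H_s$ is

$$\mathcal P(E)=E^3-3(m^2+g^2)E-2m^3-2g^3\cos3\varphi .$$

The matrix $\sigma+\sigma^\dagger+1$ is positive semidefinite of rank one. By interlacing, the second largest root is at most $E_0-m$. For $m>0$, the difference $F(m)-F(0)$ equals $E_0+m^2$ minus the largest root. It therefore has the sign of

$$Q(m)=\frac{\mathcal P(E_0+m^2)}{m^2}=m^4+3(E_0-1)m^2-2m+3(E_0^2-E_0-g^2).$$

Inserting (3), with $g=9h_*$, gives

$$Q(m)=(m^2-s^2)^2+\frac{(m-s)^2}s .$$

The non-negative minimizers are thus exactly $m=0$ and $m=s$.

At fixed $\varphi$, the difference $F(s)-F(0)$ is analytic and non-decreasing in $g>0$. It vanishes at the field (3) and tends to $s^2>0$ as $g\to\infty$. It is therefore strictly increasing, and negative at all smaller fields. Hence (3) is the transition point.

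It remains to check that every chirality is covered. Along the curve $E_0$ decreases with $s$, so

$$\frac1{4\cos^2\varphi}=1-\frac1{E_0}-\frac{s+s^4}{3E_0^2}$$

decreases strictly from $1$ to $1/4$ as $s$ runs over $(0,1/2]$. Each $\varphi\in[0,\pi/3)$ occurs exactly once. ∎

At $\varphi=0$ the jump is $1/2$ and $h_*=1/12$. In general $h_*/h_c=1+(s+s^4)/(3E_0)$. For small $x=\pi/3-\varphi$ this reproduces the estimate $h_*/h_c\simeq1+4x^2/3$ of [1].

## 7. Conclusions and perspectives

For two-body interactions and $q\ge4$, the instability line of the paramagnet is the true phase boundary, and the transition across it is continuous at every temperature and chirality. For all $p$ and $q\ge3$, increasing the field never restores order once it is lost. Order survives at every field precisely when the chirality is maximal and $T\le T_p$.

We have proved uniqueness of the ordered minimizer only near the boundary. Uniqueness throughout the ordered phase would follow if $\mu(\lambda)/\lambda$ were strictly decreasing, as it is for bosons at zero temperature [9]. We leave this open. We have also not tried to optimize the constant in (2).

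## Bibliography

[1] A. Offei-Danso, F. M. Surace, F. Iemini, A. Russomanno and R. Fazio, *Quantum clock models with infinite-range interactions*, arXiv:2002.10494.

[2] P. Fendley, J. Stat. Mech. (2012) P11020.

[3] Y. Zhuang, H. J. Changlani, N. M. Tubman and T. L. Hughes, Phys. Rev. B **92**, 035154 (2015).

[4] F. M. Surace, A. Russomanno, M. Dalmonte, A. Silva, R. Fazio and F. Iemini, Phys. Rev. B **99**, 104303 (2019).

[5] M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21**, 355 (1980).

[6] G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989).

[7] S. K. Baek and B. J. Kim, *Double stochastic resonance in the mean-field $q$-state clock models*, arXiv:1208.4903.

[8] J.-B. Bru and T. C. Dorlas, J. Stat. Phys. **113**, 177 (2003).

[9] S. Farhat, M. Lemm, D. Périce and S. Petrat, *On the Gutzwiller mean-field functional for the Bose–Hubbard model I: ground states*, arXiv:2612.31448.

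[10] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] G. Gallavotti, Stud. Appl. Math. **50**, 89 (1971); C. Benassi, B. Lees and D. Ueltschi, J. Stat. Phys. **164**, 1157 (2016).

[13] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976).

[14] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).

## Appendix A. Reflection inequalities and proof of Lemma 3

We use an elementary positivity principle. Suppose $\dot y\ge A(t)y$ componentwise, where $A(t)$ has non-negative off-diagonal entries. If $y(0)\ge0$, then $y(t)\ge0$ for all $t\ge0$.

### A.1 General reflections

Let $i\mapsto\bar\imath$ be a reflection of the cycle, with axis at angle $x$. If $i$ and $\bar\imath$ are at angles $x-\alpha$ and $x+\alpha$, then

$$V_i-V_{\bar\imath}=4b\sin x\sin\alpha .\tag{A.1}$$

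Thus $V_i\ge V_{\bar\imath}$ on one whole open half $U$ of the cycle. If $\sin x=0$, either half can serve as $U$. We claim that

$$K_t(j,\bar\imath)\le K_t(j,i)\qquad\text{for } i\in U,\text{ whenever } j\in U\text{ or }j=\bar\jmath .\tag{A.2}$$

Indeed, $y_i=K_t(j,i)-K_t(j,\bar\imath)$ is initially non-negative on $U$, and

$$\dot y_i=(V_i-V_{\bar\imath})K_t(j,i)+V_{\bar\imath}\,y_i+a(y_{i-1}+y_{i+1}).$$

At a neighbour of $i$ outside $U$, the function $y$ equals $0$ or $-y_i$. The positivity principle therefore applies on $U$.

Now apply (A.2) to the reflection fixing $k$, with $j=k$. The other neighbour of $k$ has potential at least $V_{k'}$. So $r_*$ is at most $r_e$ for the other edge $e$ at $k$. The same holds at $k'$. These three edges are distinct, and hence $r_*\le\mu/3$.

### A.2 Reflection through a regular edge

Let the axis bisect a regular edge $e$, and let $U$ be the half containing $n(e)$. It has $k\ge2$ sites. By (A.1), $V_i-V_{\bar\imath}\ge\delta_e$ on $U$. We claim that

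$$K_t(j,\bar\imath)\le\eta(t)K_t(j,i)\quad(i,j\in U),\qquad\eta(t)=\tanh\big[at\,\psi(\delta_et)\big].\tag{A.3}$$

The function $\eta(t)$ is increasing and $\eta(1)=\eta_e$. Taking $t=1$ and $i=j=n(e)$ in (A.3) completes the proof of Lemma 3.

To prove (A.3), note that $v=at\psi(\delta_et)$ solves $\dot v=a-\delta_ev$. Since $v(1-\tanh^2v)\le\tanh v$, we get

$$\dot\eta+\delta_e\eta\ge a(1-\eta^2).\tag{A.4}$$

Put $u_i=K_t(j,i)$ and $y_i=\eta u_i-u_{\bar\imath}$. On $U$ we have $y_i(0)=0$, and by (A.4),

$$\dot y_i\ge a(1-\eta^2)u_i+V_{\bar\imath}\,y_i+a(y_{i-1}+y_{i+1}).\tag{A.5}$$

Because $k\ge2$, each $i\in U$ has at most one neighbour outside $U$. This is the step that fails for $q=3$. There are two possibilities.

*The neighbour is $\bar\imath$.* Then $y_{\bar\imath}=-(1-\eta^2)u_i-\eta y_i$.

*The neighbour is the fixed site $z$, and $q$ is odd.* Suppose $e=\{n,n+1\}$ with $0\le n<k$. Then $U=\{n-k+1,\dots,n\}$, $z=n-k$ and $i=z+1$. The edge $\{i,z\}$ is regular, and its own reflection has the same half $U$. Equation (A.2) for that reflection gives $u_z\le u_i$. Hence

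$$y_z=-(1-\eta)u_z\ge-(1-\eta^2)u_i .$$

Edges on the other arm are treated identically, with the signs of the labels reversed.

In both cases the first term of (A.5) compensates the term $-a(1-\eta^2)u_i$. The positivity principle gives $y\ge0$ on $U$, which is (A.3). ∎

## Appendix B. The closing edge and proof of Lemma 4

### B.1 Comparison with a two-level system

Reflect through the closing edge. For even $q$ no site is fixed, and we set $M^\circ=M$. For odd $q$ the fixed site is $0$, and $M^\circ$ is $M$ with this site deleted. Let $K_t^\circ=e^{tM^\circ}$ and $K^\circ=K_1^\circ$. By the path representation, $K_t^\circ\le K_t$ entrywise. We show that

$$K^\circ(k,k')\le\theta\,[K^\circ(k,k)+K^\circ(k',k')],\qquad\theta=\frac{a\tanh E}{2E}\le\min\big(a\Lambda_*,\tfrac12\big),\tag{B.1}$$

where $E=\sqrt{a^2+\delta_*^2/4}$.

Identify the remaining sites with $U\times\{+,-\}$. In terms of Pauli matrices on the second factor,

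$$M^\circ=J+A\,s^x+D\,s^z .$$

Here $J$, $A$ and $D$ act on the first factor. The off-diagonal entries of $J$ are non-negative. The matrices $A$ and $D$ are diagonal, with $0\le A\le a$ because $k\ge2$, and $D\ge\delta_*/2$ by (A.1).

Following [11, 12], we add an independent spin with generator $a\tilde s^x+\frac12\delta_*\tilde s^z$. The total generator is

$$J+\frac{a+A}2(\tilde s^x+s^x)+\frac{a-A}2(\tilde s^x-s^x)+\frac{2D+\delta_*}4(s^z+\tilde s^z)+\frac{2D-\delta_*}4(s^z-\tilde s^z).$$

Use the basis $|{++}\rangle\pm|{--}\rangle$, $|{+-}\rangle\pm|{-+}\rangle$, with the added spin written second. In this basis the four spin combinations have non-negative entries. Their coefficients are non-negative, so the exponential of the generator is entrywise non-negative.

Let $\Pi$ project on the site of $U$ that belongs to the closing edge. The trace of the exponential against $\Pi\,(\tilde s^x-s^x)$ is then non-negative:

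$$[K^\circ(k,k)+K^\circ(k',k')]\,\frac{2a\sinh E}E-4K^\circ(k,k')\cosh E\ge0 .$$

This is (B.1).

For even $q$, Lemma 2 gives $\kappa\ge\Lambda(\delta_+)=\Lambda_*$. So $\kappa'=\Lambda_*$, and (B.1) proves Lemma 4. From now on $q\ge5$ is odd and $k'=-k$.

### B.2 Paths through the site $0$

The edges $\{\pm1,\pm2\}$ have drops $\delta'_\pm=B\sin(3\gamma/2\mp\varphi)$. Call their factors $\eta'_\pm$. Since

$$\delta'_\pm-\delta_\mp=2B\cos\gamma\,\sin(\gamma/2\mp\varphi)\ge0,$$

we have $\eta'_\pm\le\eta_\mp$.

The site $0$ lies in the half $U$ of every regular edge. Applying (A.3) along each arm, and bounding all factors after the second by $1$, gives

$$K_t(0,\pm k)\le\eta_\pm\eta'_\pm K_t(0,0)\qquad(t\le1).$$

Let $\Phi(s)=a[K_s^\circ(k,1)+K_s^\circ(k,-1)]$ be the weight for a path from $k$ to reach $0$ first at time $s$. Then

$$K(k,-k)-K^\circ(k,-k)=\int_0^1\Phi(s)K_{1-s}(0,-k)\,ds\le\eta_-\eta'_-\int_0^1\Phi(s)K_{1-s}(0,0)\,ds .$$

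The last integral equals $K(k,0)$, which is at most $\eta_+\eta'_+K(0,0)$. Writing $P_n^\circ=K^\circ(n,n)/Z\le P_n$, we obtain

$$r_*\le\theta\,(P_k^\circ+P_{-k}^\circ)+\mathcal E P_0,\qquad\mathcal E=\eta_+\eta'_+\eta_-\eta'_- .\tag{B.2}$$

### B.3 The case $\Lambda_*\le\kappa$ or $a\kappa\ge1/2$

Here $\theta\le a\kappa'$, so only $\mathcal E$ needs to be bounded. For $0<\eta<1$,

$$\frac{\operatorname{artanh}\eta-\eta}{\eta^4}\ge\frac1{3\eta}+\frac\eta5+\frac{\eta^3}7 .$$

The sum of the first two terms is decreasing. The right side is therefore at least $\frac49+\frac3{20}$ for $\eta\le\frac34$, and at least $\frac8{15}+\frac{27}{448}$ for $\eta\ge\frac34$. Both numbers exceed $\frac47$. Hence

$$\mathcal E\le\eta_+^2\eta_-^2\le\tfrac12(\eta_+^4+\eta_-^4)\le\tfrac78(S_++S_-),$$

and (B.2) gives Lemma 4.

### B.4 The case $\Lambda_*>\kappa$ and $a\kappa<1/2$

Now $\kappa'=\kappa$. By Lemma 2, $\psi(d)\le\kappa<\frac12<\psi(\frac32)$. It follows that

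$$d>\tfrac32,\qquad\kappa>\frac3{4d},\qquad a<\frac{2d}3 .$$

Lemma 2 also gives $\Lambda_*>\Lambda(\delta_+)$. So $\delta_*<\delta_+$, which means $\varphi<\gamma/4$. Using $\gamma\le2\pi/5$, we find

$$\delta_+>B\sin(\gamma/4)\ge d,\qquad\delta'_+\ge B\sin\gamma=4d\cos(\gamma/2)>3.2\,d .$$

*Spectral bound.* Apply $M^\circ$ to the positive vector equal to $4$ at the sites $\pm1$ and to $1$ elsewhere. The largest eigenvalue is at most the largest ratio of components, and hence at most $\max(V_1+a/4,\,V_2+5a)$. Since $19a/4<3.2\,d<V_1-V_2$, it is at most

$$E^\circ:=V_1+d/6 .$$

We have $E^\circ<V_0-5d/6$ and $E^\circ-V_{\pm k}>10d/3$.

*Loops avoiding $0$.* Let $n=\pm k$ and $|w\rangle=|n-1\rangle+|n+1\rangle$. Splitting a non-constant loop at its first and last jumps gives

$$K^\circ(n,n)-e^{V_n}=a^2\int_0^1s\,e^{sV_n}\langle w|K^\circ_{1-s}|w\rangle\,ds\le\frac{2a^2e^{E^\circ}}{(E^\circ-V_n)^2}.$$

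Since $K(0,0)\ge e^{V_0}$, we have $1/Z\le P_0e^{-V_0}$. Therefore

$$P_n^\circ\le\Big(\frac{\pi_n}{\pi_0}+0.18\,\frac{a^2}{d^2}\,e^{-5d/6}\Big)P_0 .\tag{B.3}$$

In (B.2) write $\theta\le a\kappa+a(\Lambda_*-\kappa)$. Use $P_n^\circ\le P_n$ in the first part and (B.3) in the second. This produces the first two terms of Lemma 4, plus a remainder $(\mathcal E+\mathcal E')P_0$. Because $\Lambda_*-\kappa\le\frac12-\frac3{4d}$,

$$\mathcal E'\le0.18\Big(\frac ad\Big)^3\big(d-\tfrac32\big)e^{-5d/6}\le0.18\cdot\tfrac65e^{-9/4}\Big(\frac ad\Big)^3<0.023\Big(\frac ad\Big)^3 .$$

*Absorbing the remainder.* The function $\psi$ is convex and decreasing, and $\delta_++\delta_-=4d\cos\varphi\le4d$. Hence

$$\tfrac12(v_++v_-)\ge a\psi(2d)\ge v_0:=0.475\,a/d ,$$

and $v_0<0.32$. The function $v-\tanh v$ is convex and increasing on $v\ge0$. At $v_0$ it is at least $v_0^3/3-2v_0^5/15\ge0.95\,v_0^3/3$. Thus

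$$S_++S_-\ge0.067\,(a/d)^3,\qquad\text{so that}\qquad\mathcal E'\le\tfrac38(S_++S_-).$$

Finally, $\eta'_+\le a/\delta'_+<\frac14$ and $\eta'_-\le\eta_+$, which gives

$$\mathcal E\le\tfrac14\eta_+^2\eta_-\le\tfrac16(\eta_+^3+\eta_-^3)\le\tfrac12(S_++S_-).$$

Altogether $\mathcal E+\mathcal E'\le\frac78(S_++S_-)$, and Lemma 4 follows. ∎
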